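\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\F{{\sf k}}
\def\Gor{\mathrm{Gor}}
\def\CI{\mathrm{CI}}
\def\Grass{\mathrm{Grass}}
\DeclareMathOperator{\Ann}{Ann}

\title{An elementary proof that graded algebras of Hilbert function
$(1,3^k,1)$ are limits of Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R=\F[x,y,z]$ with $\F$ algebraically closed, and let $T=(1,3^k,1)$,
$k\ge 2$. N.~Abdallah, J.~Emsalem, A.~Iarrobino and J.~Yam\'eogo deduced
from the classification of nets of conics that the variety $G_T$ of graded
quotients of $R$ with Hilbert function $T$ is irreducible, and that its
general member is Gorenstein. We give a short proof that needs no
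classification and holds in every characteristic. For $k=2$ it suffices to
move the net of conics, or to move the dual cubic along lines. For $k\ge 3$
the net either has a common factor or is the cross product of two of its
linear syzygies. The theorem then follows because a general binary cubic has
three roots and a general $3\times 3$ matrix has three eigenvalues.
\end{abstract}

\section{Introduction.}

Let $\F$ be an algebraically closed field of any characteristic, let
$R=\F[x,y,z]$, and let $S=\F_{DP}[X,Y,Z]$ be its graded dual. The monomials
in $X,Y,Z$ denote the basis dual to the monomials in $x,y,z$, and the
contraction $F\mapsto h\circ F$ on $S$ is the transpose of multiplication by
$h$ on $R$. Fix
\[
T=(1,3^k,1)=(1,\underbrace{3,\ldots,3}_{k},1),\qquad k\ge 2,\qquad j=k+1.
\]
The graded quotients $R/I$ with Hilbert function $H(R/I)=T$ form a closed
subset $G_T$ of a product of Grassmannians, by way of
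$I\mapsto(I_2,\ldots,I_j)$. We identify a quotient with its ideal. The
three-dimensional space $I_2\subset R_2$ is called a \emph{net of conics}.

The Gorenstein members of $G_T$ form a family $\Gor(T)$. S.J.~Diesel proved
that such families are always irreducible in codimension three \cite{Di}.
They need not be dense among all graded quotients with the same Hilbert
function: the sequence $(1,3,5,3,1)$ is an example \cite[Theorem 3]{AEIY}.
For our $T$, density is the main result of N.~Abdallah, J.~Emsalem,
A.~Iarrobino and J.~Yam\'eogo. Following their notation, we write $\CI_T$ for
the complete intersections in $G_T$, and $\Gor_{\#6a}(T)$ for the members of
$\Gor(T)$ whose net is $\langle xy,xz,yz\rangle$ in suitable coordinates.

\begin{thm}[{\cite[Theorem 1]{AEIY}}]\label{mainthm}
For every $k\ge 2$ the variety $G_T$ is irreducible and equal to
$\overline{\Gor(T)}$. More precisely:
\begin{enumerate}[(i).]
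\item If $k=2$, then $G_T=\overline{\CI_T}$ and $\dim G_T=9$.
\item If $k\ge 3$, then $G_T=\overline{\Gor_{\#6a}(T)}$ and $\dim G_T=8$.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof. Part (i) is Theorem \ref{k2thm} below,
and part (ii) is Theorem \ref{k3thm}. Section \ref{prelimsec} contains the
three lemmas that they use.

The proof in \cite{AEIY} starts from the table of orbits of nets of conics and
their specializations \cite{AEI}, which requires $\mathrm{char}\,\F\ne 2,3$.
It also uses explicit deformations computed with Macaulay2, Diesel's theorem,
and J.~Fogarty's theorem that the Hilbert scheme of points of $\mathbb P^2$ is
irreducible \cite{Fo}. None of these is needed here. Beyond linear algebra,
unique factorization and the first properties of varieties, we use only the
textbook facts on Gorenstein algebras stated in Section \ref{topsec}.

Parts of the theorem are close to other earlier work. For $k=2$ and
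$\mathrm{char}\,\F\ne2,3$, D.~Cartwright, D.~Erman, M.~Velasco and B.~Viray had
already given a short proof that $G_T$ is irreducible of dimension nine
\cite[Proposition 3.7]{CEVV}. They bound the dimension of every component from
below, and compare the bound with the dimensions of three strata defined by
the rank of the dual cubic. We take the use of this rank from them, but a
direct deformation replaces both the bound and the dimension counts for the
degenerate strata. The larger saving is for $k\ge3$, where we work with ideals
of Hilbert function $(1,\overline 3)=(1,3,3,\ldots)$. These are known to form
an irreducible family, see T.~Ma\'ndziuk \cite[Proposition 4.5]{Ma}; we do not
use that result.

The individual tools also have precedents. Lemma \ref{liftlem} is a form of the
fibration argument in \cite[Theorems 3.5 and 4.1]{AEIY}, and the idea of
adjoining a cubic to a net with a common factor comes from
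\cite[Proposition 3.11]{AEIY}. Parts (i) and (ii) of Lemma \ref{crosslem} are
an elementary instance of the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei},
which we prove directly. For determinantal nets of quadrics in $\mathbb P^3$
see G.~Ellingsrud, R.~Piene and S.A.~Str{\o}mme \cite{EPS}, and A.~Iarrobino
and H.~Srinivasan \cite[Lemmas 3.3, 3.4]{IS}. The description of eigenvectors
by $2\times 2$ minors, used in part (iii), is classical; see H.~Abo,
D.~Eklund, T.~Kahle and C.~Peterson \cite{AEKP}.

\section{Preliminaries.}\label{prelimsec}

A \emph{limit} of members of a subset of $G_T$ is a point of its Zariski
closure. A property holds for a \emph{general} point of an irreducible variety
if it holds on a dense open subset.

\subsection{The top form of an ideal.}\label{topsec}

We recall two standard facts \cite[\S 21.2, Corollary 21.19]{Ei}. First, by
Macaulay duality, the graded Artinian Gorenstein quotients of $R$ of socle
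degree $j$ correspond bijectively to the lines $\langle F\rangle\subset S_j$,
by $\langle F\rangle\mapsto R/\Ann F$, and
\[
H(R/\Ann F)_i=\dim R_i\circ F=\dim R_{j-i}\circ F.
\]
Second, three conics without a common point define a complete intersection,
which is Gorenstein of Hilbert function $(1,3,3,1)$.

For any $I\in G_T$ we call a generator $F$ of the line $I_j^\perp\subset S_j$
a \emph{top form} of $I$. Since $R_{j-i}I_i\subset I_j$, we have
$I\subset\Ann F$. Comparing Hilbert functions gives
\begin{equation}\label{goreq}
\dim R_i\circ F=3\ \text{ for } 1\le i\le k
\quad\Longrightarrow\quad I=\Ann F\in\Gor(T).
\end{equation}

The next lemma lets the top form follow a deformation of the lower degrees.
By a \emph{family} of graded ideals $J(u)$, $u\in U$, we mean that
$u\mapsto J(u)_i$ is a morphism to a Grassmannian for each $i\le j$. This
holds in all our applications, because $J(u)_i$ will be the image or the
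kernel of a map of vector bundles of constant rank.

\begin{lemma}\label{liftlem}
Let $J(u)$ be a family of graded ideals over an irreducible variety $U$, with
$H(R/J(u))=(1,3^k,e,\ldots)$ for a fixed $e\ge1$. Then
\[
B=\{(u,I)\in U\times G_T\mid J(u)\subset I\}
\]
is a $\mathbb P^{e-1}$-bundle over $U$, hence irreducible. In particular, if
$U'\subset U$ is open and dense, then any $I\in G_T$ that contains some $J(u)$
is a limit of ideals containing some $J(u')$ with $u'\in U'$.
\end{lemma}

\begin{proof}
If $J(u)\subset I$, then $I_i=J(u)_i$ for $i\le k$, and $I_j$ is a hyperplane
of $R_j$ containing $J(u)_j$. Every such hyperplane occurs, since
$R_1J(u)_k\subset J(u)_j$. So $B$ is the projectivization of the vector bundle
of rank $e$ with fibers $J(u)_j^\perp$. The part of $B$ over $U'$ is dense in
$B$, and projecting to $G_T$ gives the last statement.
\end{proof}

\subsection{Three points in the plane.}

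For an ordered triple $P$ of distinct points of $\mathbb P^2$, collinear or
not, let $J(P)$ be the ideal spanned by the forms \emph{of degree at least
two} that vanish on $P$.

\begin{lemma}\label{pointlem}
We have $H(R/J(P))=(1,\overline 3)$, and $J(P)$ is the only graded ideal with
this Hilbert function that vanishes on $P$.
\end{lemma}

\begin{proof}
For $i\ge2$ there is a product of $i$ linear forms that vanishes at any two
chosen points of $P$ and not at the third. So $P$ imposes three independent
conditions on $R_i$. An ideal with Hilbert function $(1,\overline3)$ is zero
in degrees $0$ and $1$. If it vanishes on $P$, it is contained in $J(P)$, and
is therefore equal to $J(P)$.
\end{proof}

\subsection{Nets of conics with two linear syzygies.}

Let $K$ be the fraction field of $R$. We use the ordinary dot and cross
products on $K^3$. Call $q\in R^3$ \emph{primitive} if its entries have
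greatest common divisor $1$. By unique factorization,
\begin{equation}\label{primeq}
q \text{ primitive},\quad h\in K,\quad hq\in R^3
\quad\Longrightarrow\quad h\in R.
\end{equation}
For triples of linear forms $a,b\in R_1^3$, let $J(a,b)$ be the ideal
generated by the entries of $a\times b$. Put
\[
D=\{(a,b)\in R_1^3\times R_1^3\mid a\times b\text{ is primitive}\}.
\]
Having a common factor is a closed condition on three conics, so $D$ is open
in $\mathbb A^{18}$. It contains $((y,-x,0),(0,y,-x))$, so it is nonempty and
irreducible.

\begin{lemma}\label{crosslem}\leavevmode
\begin{enumerate}[(i).]
\item If a net $V$ has no common factor and $\dim R_1V\le7$, then it generates
the ideal $J(a,b)$ for some $(a,b)\in D$.
\item For every $(a,b)\in D$ we have $H(R/J(a,b))=(1,\overline3)$.
\item For a general $(a,b)\in D$ we have $J(a,b)=J(P)$ for some triple $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
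(i). A basis of $V$ gives a primitive vector $q\in R_2^3$. The map
$R_1^3\to R_1V$, $c\mapsto c\cdot q$, has a kernel of dimension at least
$9-7=2$. Choose $\F$-independent $a,b$ in this kernel. The vector $a$ is
primitive, since otherwise it would be a linear form times a constant vector,
and the entries of $q$ would be linearly dependent. If $b=ha$ with $h\in K$,
then $h\in\F$ by \eqref{primeq} and degrees, contrary to our choice. So $a,b$
are independent over $K$, and the solutions $w\in K^3$ of
$a\cdot w=b\cdot w=0$ form a line. This line contains the nonzero vectors $q$
and $a\times b$. Thus $a\times b=hq$, where $h$ is a nonzero constant, again
by \eqref{primeq} and degrees.

(ii). Let $q=a\times b$. The vectors $a,b$ are a basis of the plane
$\{c\in K^3\mid c\cdot q=0\}$. If $c=\alpha a+\beta b$ lies in $R^3$, with
$\alpha,\beta\in K$, then so do $c\times b=\alpha q$ and $a\times c=\beta q$.
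Hence $\alpha,\beta\in R$ by \eqref{primeq}. So $a,b$ freely generate the
syzygies of $q$, and we have an exact sequence
\[
0\to R(-3)^2\to R(-2)^3\to R\to R/J(a,b)\to 0.
\]
The Hilbert series is therefore $(1-3t^2+2t^3)/(1-t)^3=(1+2t)/(1-t)$.

(iii). Write the values of $a$ and $b$ at $p\in\F^3$ as $Mp$ and $Np$, where
$M,N$ are $3\times3$ matrices over $\F$. For a general pair, $M$ is invertible
and $M^{-1}N$ has three distinct eigenvalues. Its eigenvectors then give a
triple $P$ of distinct points. At an eigenvector $p$ we have $Np=\lambda Mp$,
so $(a\times b)(p)=0$. Now $J(a,b)=J(P)$ by (ii) and Lemma \ref{pointlem}.
\end{proof}

\section{Deforming the members of $G_T$.}

\subsection{The case $k=2$: limits of complete intersections.}

\begin{theorem}\label{k2thm}
For $T=(1,3,3,1)$ we have $G_T=\overline{\Gor(T)}=\overline{\CI_T}$, and this
variety is irreducible of dimension nine.
\end{theorem}

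\begin{proof}
Call $\dim R_1\circ F$ the \emph{rank} of a cubic $F\in S_3$. The cubics of
rank three, such as $XYZ$, form a dense open subset of
$\mathbb P(S_3)=\mathbb P^9$, and $\Gor(T)$ is its image under the injective
morphism $F\mapsto\Ann F$. So $\overline{\Gor(T)}$ is irreducible of dimension
nine. Also, $\CI_T$ contains the nonempty open subset of $G_T$ on which $I_2$
has no base point. It therefore suffices to show that each $I\in G_T$ lies in
$\overline{\Gor(T)}$. Let $V=I_2$.

\smallskip\noindent
{\it Case 1: $\dim R_1V=9$.} As $9$ is the largest possible value, the nets
with this property form an open subset $U$ of the Grassmannian of nets. A
general net has no base point, so it generates an ideal in $\CI_T$. Apply
Lemma \ref{liftlem}, with $e=1$, to the ideals generated by the nets in $U$.
It gives $I\in\overline{\CI_T}\subset\overline{\Gor(T)}$.

\smallskip\noindent
{\it Case 2: $\dim R_1V\le 8$.} Taking $W=I_2^\perp$ and a top form $F$
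identifies $G_T$ with the set of pairs $(W,\langle F\rangle)$ such that
\[
R_1\circ F\subset W\subset S_2,\qquad \dim W=3.
\]
With $W=V^\perp$ fixed, $F$ may be any nonzero element of $(R_1V)^\perp$, a
space of dimension at least two. This space contains a cubic of rank at least
two. Indeed, two independent cubics of rank one are $X^3$ and $Y^3$ in
suitable coordinates, and their sum has rank two. So a general element of
$(R_1V)^\perp$ has rank at least two, and it is enough to treat such $F$.

If $F$ has rank three, then $I\in\Gor(T)$ by \eqref{goreq}. If $F$ has rank
two, choose coordinates with $x\circ F=0$, and write
$W=\langle Q,\,y\circ F,\,z\circ F\rangle$. Contraction by $x$ maps $S_3$ onto
$S_2$, so $Q=x\circ E$ for some $E\in S_3$. Put
\[
F_t=F+tE,\qquad W_t=\langle Q,\,y\circ F_t,\,z\circ F_t\rangle .
\]
On an open neighborhood of $0\in\mathbb A^1$ we have $\dim W_t=3$. Since
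$x\circ F_t=tQ$, we have $R_1\circ F_t\subset W_t$, with equality for $t\ne0$.
So the pairs $(W_t,\langle F_t\rangle)$ form a curve in $G_T$ that passes
through $I$ at $t=0$ and lies in $\Gor(T)$ for $t\ne0$.
\end{proof}

\subsection{The case $k\ge3$: limits of sums of three powers.}

\begin{theorem}\label{k3thm}
For $T=(1,3^k,1)$ with $k\ge3$ we have $G_T=\overline{\Gor_{\#6a}(T)}$, and
this variety is irreducible of dimension eight.
\end{theorem}

\begin{proof}
By Lemmas \ref{liftlem} and \ref{pointlem}, the pairs $(P,I)$ with $I\in G_T$
and $J(P)\subset I$ form a $\mathbb P^2$-bundle $B$ over the variety of
triples of distinct points. So $B$ is irreducible of dimension $6+2=8$. Let
$\pi\colon B\to G_T$ be the projection. We first show that each $I\in G_T$
lies in $\overline{\pi(B)}$. Let $V=I_2$, and note that $\dim I_3=7$ because
$k\ge3$.

\smallskip\noindent
{\it Case 1: $V$ has no common factor.} Since $R_1V\subset I_3$,
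Lemma \ref{crosslem}(i) shows that $I$ contains a member of the family
$J(a,b)$, $(a,b)\in D$. By parts (ii) and (iii), all members have Hilbert
function $(1,\overline3)$, and a general member is some $J(P)$. So
$I\in\overline{\pi(B)}$ by Lemma \ref{liftlem}.

\smallskip\noindent
{\it Case 2: $V$ has a common factor.} Then $V=xR_1$ in suitable coordinates.
As $\dim xR_2=6$, the space $I_3$ contains a nonzero cubic in $y,z$. So $I$
contains a member of the family
\[
J(f)=(x^2,xy,xz,f),\qquad 0\ne f\in\F[y,z]_3 .
\]
In degrees at least two, $R/J(f)$ agrees with $\F[y,z]/(f)$, so its Hilbert
function is $(1,\overline3)$. A general $f$ vanishes at a triple $P$ of
distinct points of the line $x=0$, and then $J(f)=J(P)$ by
Lemma \ref{pointlem}. Again $I\in\overline{\pi(B)}$ by Lemma \ref{liftlem}.

\smallskip
Thus $G_T=\overline{\pi(B)}$ is irreducible. For a general $(P,I)\in B$ the
points of $P$ are not collinear. Taking them as coordinate points, we get
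$J(P)=(xy,xz,yz)$. The top form of $I$ lies in $J(P)_j^\perp$, so it is
\[
F=\alpha X^j+\beta Y^j+\gamma Z^j,
\]
with $\alpha\beta\gamma\ne0$ since $(P,I)$ is general. Then
$R_i\circ F=\langle X^{j-i},Y^{j-i},Z^{j-i}\rangle$ for $1\le i\le k$, and
$I\in\Gor_{\#6a}(T)$ by \eqref{goreq}. Hence $\Gor_{\#6a}(T)$ is dense in
$G_T$. Finally, for such a pair the triple $P$ is, up to order, the zero set
of $I_2$. So $\pi$ is generically finite, and $\dim G_T=\dim B=8$.
\end{proof}

Since $\Gor_{\#6a}(T)\subset\Gor(T)$, Theorems \ref{k2thm} and \ref{k3thm}
together prove Theorem~\ref{mainthm}.

\begin{thebibliography}{CEVV}

\bibitem[AEI]{AEI} N.~Abdallah, J.~Emsalem, A.~Iarrobino:
\emph{Nets of conics and associated Artinian algebras of length 7},
arXiv:2110.04436.

\bibitem[AEIY]{AEIY} N.~Abdallah, J.~Emsalem, A.~Iarrobino, J.~Yam\'eogo:
\emph{Limits of graded Gorenstein algebras of Hilbert function $(1,3^k,1)$},
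arXiv:2302.00287, revision of September 2023.

\bibitem[AEKP]{AEKP} H.~Abo, D.~Eklund, T.~Kahle, C.~Peterson:
\emph{Eigenschemes and the Jordan canonical form}, arXiv:1506.08257.

\bibitem[CEVV]{CEVV} D.~Cartwright, D.~Erman, M.~Velasco, B.~Viray:
\emph{Hilbert schemes of 8 points}, Algebra Number Theory 3 (2009), 763--795.
Numbering as in arXiv:0803.0341.

\bibitem[Di]{Di} S.J.~Diesel:
\emph{Irreducibility and dimension theorems for families of height 3
Gorenstein algebras}, Pacific J. Math. 172 (1996), 365--397.

\bibitem[Ei]{Ei} D.~Eisenbud:
\emph{Commutative Algebra with a View Toward Algebraic Geometry},
Graduate Texts in Math. 150, Springer, 1995.

\bibitem[EPS]{EPS} G.~Ellingsrud, R.~Piene, S.A.~Str{\o}mme:
\emph{On the variety of nets of quadrics defining twisted cubics}, in Space
Curves (Rocca di Papa, 1985), Lecture Notes in Math. 1266, Springer, 1987,
84--96.

\bibitem[Fo]{Fo} J.~Fogarty:
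\emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968),
511--521.

\bibitem[IS]{IS} A.~Iarrobino, H.~Srinivasan:
\emph{Artinian Gorenstein algebras of embedding dimension four: components of
$\mathbb P\Gor(H)$ for $H=(1,4,7,\ldots,1)$}, arXiv:math/0412466.

\bibitem[Ma]{Ma} T.~Ma\'ndziuk:
\emph{Limits of ideals of points in a toric variety}, arXiv:2306.08104.

\end{thebibliography}
\end{document}
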